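\documentclass[12pt,a4paper]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\C}{\mathscr C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Derivation of the Critical Exponents\\
for Marked Random Connection Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

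\begin{document}
\maketitle

\begin{abstract}
Caicedo and Dickson proved that marked random connection models with a
sufficiently small critical triangle diagram have the mean-field exponents
$\gamma=1$, $\beta=1$ and $\delta=2$. We give a short proof of this result, and
of the accompanying mean-field bounds and sharpness of the phase transition,
from textbook properties of Poisson processes. The triangle diagram is used
once, to bound the susceptibility, and a truncation shows that it only has to be
finite. The other exponents follow from two inequalities between the
magnetization and the subcritical susceptibility. One comes from a
supermartingale and the other from a change of intensity.
\end{abstract}

\section{Introduction}

\paragraph{Background from Lattice Percolation.}
Near its critical point, Bernoulli percolation on a high-dimensional lattice
resembles a branching process. The mean cluster size diverges like
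$(p_c-p)^{-1}$, the percolation probability grows like $p-p_c$, and a critical
cluster has at least $n$ vertices with probability of order $n^{-1/2}$. Aizenman
and Newman \cite{AN84} and Barsky and Aizenman \cite{BA91} derived these laws
from the triangle condition, which Hara and Slade \cite{HS90} verified in high
dimensions. For the continuum model considered here the derivation is due to
Caicedo and Dickson \cite{CD23}. Our purpose is to give a much shorter one.

\paragraph{The Marked Random Connection Model.}
Let $\Ecal$ be a Polish space of marks with a Borel probability measure $\Pcal$.
Put $\X=\R^d\times\Ecal$ and $\nu=\mathrm{Leb}\otimes\Pcal$. We write
$x=(\bar x,a)$ for points of $\X$, and $o_a=(0,a)$. Fix a symmetric measurable
function $\varphi\colon\X^2\to[0,1]$ that is unchanged when both positions are
translated by the same vector. The marked random connection model (MRCM) is the
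random graph $\xi$ whose vertex set $\eta$ is a Poisson process with intensity
$\lambda\nu$, and in which, given $\eta$, each pair $x,y$ is joined
independently with probability $\varphi(x,y)$. Its law is $\p_\lambda$. See
\cite{DH22,CL25} for the formal construction.

\paragraph{Adding Fixed Points.}
For a finite set $A\subset\X$, the graph $\xi^A$ is obtained by inserting the
points of $A$ into $\xi$ and sampling their edges by the same rule. The cluster
$\C(A)$ consists of $A$ and all vertices connected to $A$ in $\xi^A$. We omit the
braces when listing the points of $A$.

\paragraph{Percolation Quantities.}
Norms of functions on $\Ecal$ are taken with respect to $\Pcal$.

\begin{definition}
The two-point, susceptibility and percolation functions are
\begin{gather*}
\tau_\lambda(x,y)=\p_\lambda(x\text{ is connected to }y\text{ in }\xi^{x,y}),\\
\chi_\lambda(a)=\E_\lambda|\C(o_a)|,\qquad
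\theta_\lambda(a)=\p_\lambda(|\C(o_a)|=\infty).
\end{gather*}
\end{definition}

\paragraph{Critical Behaviour.}
All three functions are non-decreasing in $\lambda$, which leads to two
thresholds.

\begin{definition}
The critical intensities are
\[
\lambda_T=\inf\{\lambda\ge0\colon\|\chi_\lambda\|_1=\infty\},\qquad
\lambda_c=\sup\{\lambda\ge0\colon\|\theta_\lambda\|_1=0\}.
\]
\end{definition}

Clearly $\lambda_T\le\lambda_c$. Under Assumption~\ref{D1} below, $\lambda_T$ is
positive and any other $L^p$-norm defines the same value; see \eqref{eq:supavg}.
The exponents $\gamma$, $\beta$ and $\delta$ are defined by the relations
$\|\chi_\lambda\|_p\asymp(\lambda_T-\lambda)^{-\gamma}$,
$\|\theta_\lambda\|_p\asymp(\lambda-\lambda_c)_+^{\beta}$ and
$\p_{\lambda_c}(|\C(o_a)|\ge n)\asymp n^{-1/\delta}$, in the sense of bounded
ratios.

\subsection{Results}

Define the symmetric kernels
\[
D(a,b)=D^{(1)}(a,b)=\int_{\R^d}\varphi(o_a,(\bar y,b))\,\dd\bar y,\qquad
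D^{(k+1)}(a,b)=\int D^{(k)}(a,c)D(c,b)\,\Pcal(\dd c).
\]

\paragraph{Assumption D.} These are the two conditions of \cite{CD23}.
\begin{enumerate}[label=\textbf{(D.\arabic*)}]
\item\label{D1} There is $K\in(0,\infty)$ such that $D\le K$ almost everywhere.
\item\label{D2} $\esssup_{a}\,\sup_{k\ge1}\,\essinf_{b}D^{(k)}(a,b)>0$.
\end{enumerate}

\paragraph{Triangle Condition.} Let
\[
\triangle_\lambda=\lambda^2\esssup_{x,y\in\X}\iint
\tau_\lambda(x,u)\tau_\lambda(u,w)\tau_\lambda(w,y)\,\nu(\dd u)\,\nu(\dd w).
\]
\begin{enumerate}[label=\textbf{(T)}]
\item\label{T} $\lambda_T<\infty$ and $\triangle_{\lambda_T}<\infty$.
\end{enumerate}
The triangle condition of \cite{CD23} requires $\triangle_{\lambda_T}$ to be less
than an explicit constant $C_\Delta\le1$, and so it implies \ref{T}.

In the following statements $p\in[1,\infty]$ is arbitrary, and the constants
$0<C\le C'<\infty$ depend only on the model.

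\begin{theorem}[Susceptibility Mean-Field Bound]\label{thm:chilow}
Under \ref{D1}, for all $\lambda<\lambda_T$,
\[
\|\chi_\lambda\|_p\ge K^{-1}(\lambda_T-\lambda)^{-1}.
\]
\end{theorem}

\begin{theorem}[Susceptibility Mean-Field Behaviour]\label{thm:gamma}
Under \ref{D1} and \ref{T} we have $\gamma=1$: for all $\lambda<\lambda_T$,
\[
C(\lambda_T-\lambda)^{-1}\le\|\chi_\lambda\|_p\le C'(\lambda_T-\lambda)^{-1}.
\]
\end{theorem}

\begin{theorem}[Percolation Mean-Field Bound]\label{thm:thetalow}
Under \ref{D1}, for all $\lambda>0$,
\[
\|\theta_\lambda\|_p\ge\frac{(\lambda-\lambda_T)_+}{K\lambda^2}.
\]
\end{theorem}

This bound gives $\lambda_c\le\lambda_T$, so the two thresholds agree.

\begin{corollary}[Sharpness]\label{cor:sharp}
Under \ref{D1}, $\lambda_c=\lambda_T$.
\end{corollary}

\begin{theorem}[Percolation Mean-Field Behaviour]\label{thm:beta}
Under \ref{D1} and \ref{T} we have $\beta=1$: for all
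$\lambda\le\frac32\lambda_c$,
\[
C(\lambda-\lambda_c)_+\le\|\theta_\lambda\|_p\le C'(\lambda-\lambda_c)_+.
\]
\end{theorem}

\begin{theorem}[Cluster Tail Mean-Field Behaviour]\label{thm:delta}
Under \ref{D1}, \ref{D2} and \ref{T} we have $\delta=2$: for $\Pcal$-almost every
$a$ and all $n\ge1$,
\[
Cn^{-1/2}\le\p_{\lambda_c}(|\C(o_a)|\ge n)\le C'n^{-1/2}.
\]
\end{theorem}

\paragraph{Discussion.}
These statements contain all the main results of \cite{CD23}, under weaker
hypotheses. The triangle need not be small, and \ref{D2} is used only for the
lower bound in Theorem~\ref{thm:delta}. The removal of smallness appears to be
new for this model; \cite{CD23} explains the obstacles to adapting the usual
lattice arguments \cite{BA91,Koz11}. Sharpness without \ref{D2} is not new.
Chebunin and Last \cite{CL25} proved it, along with mean-field lower bounds,
under a condition weaker than \ref{D1}, by the method of Aizenman and Barsky
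\cite{AB87}.

The proof in \cite{CD23} rests on three partial differential inequalities for the
magnetization and an extrapolation argument. It is supported by the BK
inequality, the Margulis--Russo formula, operator estimates, analyticity, and the
convergence of finite-volume derivatives. We use none of these. Our proof has
three parts, each with a lattice ancestor.

For the susceptibility we follow the scheme of \cite{AN84}, which was brought to
the unmarked model in \cite{HHLM19}. Lemma~\ref{lem:exit} is a continuum form of
the last-exit bound with which Hutchcroft \cite{Hut22} begins his treatment of a
finite triangle. He continues with the Cauchy--Schwarz inequality, which produces
two larger diagrams that must then be compared with the triangle using positive
definiteness. We instead split one integral according to the distance between two
points. The near part is bounded by the derivative of the susceptibility, and the
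far part by the tail of the closed triangle. This gives less explicit constants
than \cite{Hut22}, but needs no other diagram.

For the lower bounds we use Vanneuville's idea \cite{Van23} that multiplying the
parameter by one minus the magnetization makes clusters exponentially small. On a
lattice, Proposition~\ref{prop:recip} follows from his stochastic comparison.
Higgs \cite{Hig25} transferred that comparison to unmarked models with a radially
decreasing connection function, through site percolation on a model of very high
intensity and a discretization. We prove the inequality directly with a
supermartingale, without constructing a coupling or approximating the model.

The upper bounds for $\theta_\lambda$ and the cluster tail are deduced from
$\gamma=1$ by a change of measure. This idea goes back to Newman \cite{New86}.
Hutchcroft \cite{Hut22} used it for the same purpose, building on the relative
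entropy method of Dewan and Muirhead \cite{DM23,DM21}. In the Poisson setting it
reduces to the inequality $1-e^y\le-y$. The final passage from the magnetization
to the cluster tail is the standard one, also used in \cite{CD23}.

\subsection{Examples}

The theorems cover the Boolean, Gaussian and factorisable models of
\cite[Section~1.2]{CD23}, in the high-dimensional regimes where
\cite{DH22} bounds the triangle diagram.

Some condition such as \ref{D2} is needed in Theorem~\ref{thm:delta}. Take two
equally likely marks, join vertices of the first mark according to an unmarked
model satisfying \ref{D1} and \ref{T}, and leave vertices of the second mark
isolated. Then \ref{D1} and \ref{T} still hold, but the lower bound fails for the
second mark.

\subsection{Overview of the Paper}

Section~\ref{sec:prelim} describes what remains of the model once a cluster, or
part of one, has been revealed. Section~\ref{sec:chi} proves
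Theorems~\ref{thm:chilow} and~\ref{thm:gamma}. Section~\ref{sec:mag} turns these
into bounds on the magnetization, from which Sections~\ref{sec:theta}
and~\ref{sec:tail} read off the remaining theorems.

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.}
We assume \ref{D1} throughout, and redefine $\varphi$ to be zero on the null set
of pairs of marks with $D(a,b)>K$. This preserves the law of $\xi^{o_a}$ for
almost every $a$, and changes $\tau_\lambda$ and $D^{(k)}$ only on null sets. So
we may assume that $D\le K$ everywhere. We may also assume that
$\lambda_T<\infty$, since otherwise Theorems~\ref{thm:chilow}
and~\ref{thm:thetalow} are trivial. Functions of the mark are regarded as
functions on $\X$, and we put
\[
\bar\chi_\lambda=\|\chi_\lambda\|_1,\qquad
\chi^*_\lambda=\sup_{a\in\Ecal}\chi_\lambda(a).
\]

The letters $\sigma,\sigma'$ denote measures with a bounded density with respect
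to $\nu$. We write $\p_\sigma$, $\tau_\sigma$ and
$\chi_\sigma(x)=\E_\sigma|\C(x)|$ for the model whose vertices have intensity
$\sigma$. For a countable set $S\subset\X$ let
\[
\varphi_S(y)=1-\prod_{x\in S}\bigl(1-\varphi(x,y)\bigr),\qquad
\sigma^S=(1-\varphi_S)\,\sigma .
\]
Thus $\varphi_S(y)$ is the probability that $y$ is adjacent to $S$. We have
$\int\varphi_S\,\dd\nu\le K|S|$ and
\begin{equation}\label{eq:union}
\varphi_{S\cup S'}\le\varphi_S+\varphi_{S'},\qquad
\C(A\cup A')=\C(A)\cup\C(A').
\end{equation}

\paragraph{Poisson Processes.}
We use the following facts from \cite{LP17}.
\begin{itemize}
\item \emph{Mecke's formula} (Theorem~4.4, averaged over the edges). For
measurable $f\ge0$, summing over $n$-tuples of distinct points of $\eta$,
\[
\E_\sigma\sum_{\vec x\in\eta^{(n)}}f(\xi^A,\vec x)
=\int\E_\sigma f(\xi^{A\cup\{x_1,\dots,x_n\}},\vec x)\,
\sigma^{\otimes n}(\dd\vec x).
\]
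\item \emph{Thinning and superposition} (Chapters~3 and~5). Keeping each point $x$
independently with probability $\rho(x)$ splits a Poisson process of intensity
$\sigma$ into independent Poisson processes of intensities $\rho\sigma$ and
$(1-\rho)\sigma$. A union of two independent Poisson processes is Poisson, and
the intensities add. In particular, clusters are stochastically increasing in
$\sigma$.
\item \emph{The FKG inequality} (Theorem~20.4). Two square-integrable functions of
a Poisson process that are both increasing, or both decreasing, have non-negative
covariance.
\end{itemize}
From the definition of $\tau_\sigma$ and Mecke's formula, for $f\ge0$,
\begin{equation}\label{eq:tau}
\tau_\sigma(x,y)=\E_\sigma\varphi_{\C(x)}(y),\qquad
\E_\sigma\sum_{v\in\C(x)}f(v)=f(x)+\int\tau_\sigma(x,v)f(v)\,\sigma(\dd v).
\end{equation}

\paragraph{Revealing a Cluster.}
The next lemma is standard; compare \cite{Pen91,HHLM19,CL25}.

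\begin{lemma}\label{lem:reveal}
Let $A\subset\X$ be finite and write $\C=\C(A)$.
\begin{enumerate}[label=(\alph*)]
\item Under $\p_\sigma$, conditionally on $\C$ and on $|\C|<\infty$, the graph
induced on $\eta\setminus\C$ is an MRCM with intensity $\sigma^\C$.
\item Let $\lambda,\mu>0$. On $\{|\C|<\infty\}$, the law of $\C$ under $\p_\mu$
has density
\[
(\mu/\lambda)^{|\C|-|A|}\exp\Bigl(-(\mu-\lambda)\int\varphi_\C\,\dd\nu\Bigr)
\]
with respect to its law under $\p_\lambda$.
\item Let $\sigma\le\sigma'$, and suppose that $\C$ is $\p_\sigma$-almost surely
finite. Sample $\C$ under $\p_\sigma$, then a Poisson process $B$ with intensity
$\varphi_\C\,(\sigma'-\sigma)$, and then the cluster $\C'$ of $B$ in a fresh MRCM
with intensity $(\sigma')^\C$. The disjoint union $\C\cup\C'$ has the law of
$\C(A)$ under $\p_{\sigma'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=A\cup\{x_1,\dots,x_n\}$, and let $g(S)$ be the probability that every
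vertex of the random graph on $S$ is connected to $A$. In $\xi^S$, the cluster of
$A$ equals $S$ exactly when this event occurs and no point of $\eta$ is adjacent
to $S$. The points of $\eta$ that are adjacent to $S$, and those that are not,
form independent Poisson processes with intensities $\varphi_S\sigma$ and
$\sigma^S$. Let $\xi\setminus\C$ denote the graph induced on $\eta\setminus\C$.
Mecke's formula then gives, for measurable $F\ge0$,
\[
\E_\sigma\bigl[F(\C,\xi\setminus\C);\,|\C|<\infty\bigr]
=\sum_{n\ge0}\frac1{n!}\int g(S)\,e^{-\int\varphi_S\dd\sigma}\,
\E_{\sigma^S}[F(S,\xi)]\,\sigma^{\otimes n}(\dd\vec x).
\]
This proves (a), and also (b) because $g$ does not depend on $\sigma$.

For (c), add an independent Poisson process of intensity $\sigma'-\sigma$, and let
$B$ be the set of new points adjacent to $\C$. By (a) and thinning, the other new
points and the old points outside $\C$ together form a Poisson process of
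intensity $(\sigma')^\C$, independent of $B$ given $\C$. None of them is adjacent
to $\C$, and the edges not incident to $\C$ are still independent.
\end{proof}

\paragraph{Generations.}
Under $\p_\sigma$, let $A_k$ be the set of vertices at graph distance $k$ from
$A=A_0$, and let $\Fcal_k$ be generated by $A_0,\dots,A_k$. Put
\begin{equation}\label{eq:gen}
\sigma_0=\sigma,\qquad\kappa_k=\varphi_{A_k}\sigma_k,\qquad
\sigma_{k+1}=\sigma_k-\kappa_k.
\end{equation}
Apply Lemma~\ref{lem:reveal}(c) repeatedly, with the smaller intensity equal to
zero. Given $\Fcal_k$, we find that $A_{k+1}$ is a Poisson process with the finite
intensity $\kappa_k$, and that $\bigcup_{j\ge k}A_j$ has the law of $\C(A_k)$
under $\p_{\sigma_k}$.

For $A=\{o_a\}$ this gives $\E_\lambda|A_k|\le(\lambda K)^k$. With
\eqref{eq:union} it also gives
$\chi_\lambda(a)\le1+\lambda\int D(a,b)\chi_\lambda(b)\,\Pcal(\dd b)$. Hence
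\begin{equation}\label{eq:supavg}
\lambda_T\ge1/K,\qquad
\bar\chi_\lambda\le\|\chi_\lambda\|_p\le\chi^*_\lambda
\le1+\lambda K\bar\chi_\lambda .
\end{equation}

\section{Susceptibility Proofs}\label{sec:chi}

Both bounds on the susceptibility come from one comparison of two intensities.

\begin{lemma}\label{lem:exit}
Let $\sigma\le\sigma'$ and suppose that $\chi_\sigma$ is finite everywhere. Then
for all $w\in\X$,
\[
\chi_{\sigma'}(w)\le\chi_\sigma(w)
+\int\tau_{\sigma'}(w,u)\,\chi_\sigma(u)\,(\sigma'-\sigma)(\dd u).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reveal}(c) with $A=\{x\}$. By \eqref{eq:union},
$\varphi_{\C\cup\C'}(w)\le\varphi_\C(w)+\sum_{u\in B}\varphi_{\C(u)}(w)$, where
the clusters $\C(u)$ are taken at intensity $(\sigma')^\C\le\sigma'$. Taking
expectations and using \eqref{eq:tau},
\[
\tau_{\sigma'}(x,w)\le\tau_\sigma(x,w)
+\int\tau_\sigma(x,u)\,\tau_{\sigma'}(u,w)\,(\sigma'-\sigma)(\dd u).
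\]
Integrate against $\sigma(\dd x)$, using
$\int\tau_\sigma(x,u)\,\sigma(\dd x)=\chi_\sigma(u)-1$. Then add
$1+\int\tau_{\sigma'}(u,w)\,(\sigma'-\sigma)(\dd u)$ to both sides.
\end{proof}

\subsection{Susceptibility Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:chilow}]
Let $0<\lambda<\lambda_T$, and suppose that $\mu>\lambda$ satisfies
$(1-\lambda/\mu)\chi^*_\lambda<1$. Take $\Lambda=[-n,n]^d\times\Ecal$,
$\sigma=\lambda\mathbf 1_\Lambda\nu$ and $\sigma'=\mu\mathbf 1_\Lambda\nu$. The
number $s=\sup_w\chi_{\sigma'}(w)$ is finite, and Lemma~\ref{lem:exit} gives
\[
s\le\chi^*_\lambda+(1-\lambda/\mu)\chi^*_\lambda\,s.
\]
So $s$ is bounded uniformly in $n$. By monotone convergence $\chi^*_\mu<\infty$,
and thus $\mu\le\lambda_T$. It follows that
$(1-\lambda/\mu)\chi^*_\lambda\ge1$ for every $\mu>\lambda_T$, that is,
\begin{equation}\label{eq:chistar}
\chi^*_\lambda\ge\frac{\lambda_T}{\lambda_T-\lambda}.
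\end{equation}
The theorem now follows from \eqref{eq:supavg}, which also covers $\lambda=0$.
\end{proof}

\subsection{Susceptibility Upper Bound}

We need the tree-graph inequality of \cite{AN84} for three points. It is usually
derived from the BK inequality, but FKG suffices.

\begin{lemma}\label{lem:tree}
For all $x,u,w\in\X$, with $\C=\C(x)$,
\[
\E_\lambda\bigl[\varphi_\C(u)\varphi_\C(w)\bigr]
\le\E_\lambda\sum_{v\in\C}\tau_\lambda(v,u)\tau_\lambda(v,w).
\]
\end{lemma}

\begin{proof}
Explore $\C$ by generations. Let $U_k=\E_\lambda[\varphi_\C(u)\mid\Fcal_k]$, and
define $W_k$ likewise with $w$ in place of $u$. Given $\Fcal_k$, we have
$U_{k+1}=f_u(A_{k+1})$, where
\[
f_u(B)=\E_{\sigma_{k+1}}\bigl[\varphi_{A_0\cup\dots\cup A_k\cup\C(B)}(u)\bigr].
\]
By \eqref{eq:union}, adding a point $v$ to $B$ raises $f_u$ by an amount in
$[0,\tau_\lambda(v,u)]$. So if $L_u(B)=\sum_{v\in B}\tau_\lambda(v,u)$, then both
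$f_u$ and $L_u-f_u$ are increasing. Two applications of FKG to the Poisson
process $A_{k+1}$ give
\[
\Cov(f_u,f_w)\le\Cov(L_u,f_w)\le\Cov(L_u,L_w)
=\int\tau_\lambda(v,u)\tau_\lambda(v,w)\,\kappa_k(\dd v).
\]
Therefore
\[
\E_\lambda[U_{k+1}W_{k+1}]-\E_\lambda[U_kW_k]
\le\E_\lambda\sum_{v\in A_{k+1}}\tau_\lambda(v,u)\tau_\lambda(v,w).
\]
Sum over $k$. We have $U_0W_0=\tau_\lambda(x,u)\tau_\lambda(x,w)$, and the bounded
martingales $U_k$ and $W_k$ converge to $\varphi_\C(u)$ and $\varphi_\C(w)$.
\end{proof}

The only consequence of \ref{T} that we use concerns the tail of the closed
triangle. For $R\ge0$ put
\[
t_R(v)=\iint_{|\bar u-\bar w|>R}
\tau_{\lambda_T}(v,u)\tau_{\lambda_T}(u,w)\tau_{\lambda_T}(w,v)\,
\nu(\dd u)\,\nu(\dd w).
\]
By translation invariance this depends only on the mark of $v$.

\begin{lemma}\label{lem:triangle}
Under \ref{T}, $\|t_R\|_1\to0$ as $R\to\infty$.
\end{lemma}

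\begin{proof}
By dominated convergence it suffices to show that $\|t_0\|_1<\infty$. An argument
is needed only because the essential supremum in \ref{T} ignores the diagonal
$x=y$. Write $\tau=\tau_{\lambda_T}$ and $Q=[0,1)^d\times\Ecal$, so that
$\nu(Q)=1$. Take refining finite partitions of $Q$ that generate its Borel sets,
and let $\tau_j(x,u)$ be the average of $\tau(\cdot,u)$ over the cell of the $j$th
partition containing $x$. Martingale convergence gives $\tau_j\to\tau$ almost
everywhere on $Q\times\X$. By Fatou's lemma,
\[
\|t_0\|_1\le\liminf_{j\to\infty}\int_Q\iint
\tau_j(x,u)\tau(u,w)\tau(w,x)\,\nu(\dd u)\,\nu(\dd w)\,\nu(\dd x).
\]
The $j$th integral averages the open triangle over pairs of points in a common
cell of positive measure, so it is at most
$\lambda_T^{-2}\triangle_{\lambda_T}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Only the upper bound remains. Fix $0<\lambda<\lambda_T$ and write
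$\C=\C(o_a)$. Let $\bar\E$ denote expectation under $\p_\lambda$ with the mark $a$
also sampled from $\Pcal$. The kernel
$\int\tau_\lambda(o_a,(\bar y,b))\,\dd\bar y$ is symmetric in $a$ and $b$. Hence
\eqref{eq:tau} gives, for every function $f\ge0$ of the mark,
\begin{equation}\label{eq:transport}
\bar\E\sum_{v\in\C}f(v)=\int f\chi_\lambda\,\dd\Pcal .
\end{equation}
Let $X(u)=\chi_{(\lambda\nu)^\C}(u)\le\chi^*_\lambda$ be the susceptibility in the
model left over by $\C$, and set
\[
I=\bar\E\int\varphi_\C(u)X(u)\,\nu(\dd u).
\]

\emph{Step 1: $I$ bounds the derivative from below.} Apply
Lemma~\ref{lem:reveal}(c) to $\lambda\nu\le(\lambda+\varepsilon)\nu$, and keep only
the contribution of $|B|=1$. This gives
\[
\bar\chi_{\lambda+\varepsilon}-\bar\chi_\lambda
\ge\varepsilon\,\bar\E\Bigl[e^{-\varepsilon\int\varphi_\C\dd\nu}
\int\varphi_\C(u)X(u)\,\nu(\dd u)\Bigr].
\]
By monotone convergence, $\frac{\dd}{\dd\lambda}\bar\chi_\lambda\ge I$ wherever the
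derivative exists.

\emph{Step 2: $I$ is at least of order $\bar\chi_\lambda^2$.} For fixed $\C$,
Lemma~\ref{lem:exit} applied to $(\lambda\nu)^\C\le\lambda\nu$ reads
\[
\chi_\lambda(w)\le X(w)
+\lambda\int\tau_\lambda(w,u)\varphi_\C(u)X(u)\,\nu(\dd u).
\]
Integrate against $\lambda\varphi_\C(w)\,\nu(\dd w)$ and apply $\bar\E$. By
\eqref{eq:tau}, \eqref{eq:transport} and Jensen's inequality, the left side becomes
$\|\chi_\lambda\|_2^2-\bar\chi_\lambda\ge\bar\chi_\lambda^2-\bar\chi_\lambda$. Thus
\begin{equation}\label{eq:split}
\bar\chi_\lambda^2-\bar\chi_\lambda\le\lambda I
+\lambda^2\,\bar\E\iint\varphi_\C(w)\tau_\lambda(w,u)\varphi_\C(u)X(u)\,
\nu(\dd u)\,\nu(\dd w).
\end{equation}
We split the last expectation in two. Where $|\bar u-\bar w|\le R$, we bound
$\varphi_\C(w)\tau_\lambda(w,u)$ by $1$. This part is at most $V_RI$, where $V_R$ is
the volume of a ball of radius $R$. Where $|\bar u-\bar w|>R$, we bound $X$ by
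$\chi^*_\lambda$ and use Lemma~\ref{lem:tree}. By \eqref{eq:transport}, this part
is at most
\[
\chi^*_\lambda\,\bar\E\sum_{v\in\C}t_R(v)\le(\chi^*_\lambda)^2\|t_R\|_1 .
\]
By \eqref{eq:supavg} we have $\chi^*_\lambda\le(1+\lambda_TK)\bar\chi_\lambda$.
Using Lemma~\ref{lem:triangle}, choose $R$ independently of $\lambda$ so that
$\lambda_T^2(1+\lambda_TK)^2\|t_R\|_1\le\frac14$. Then \eqref{eq:split} gives
\[
\tfrac34\bar\chi_\lambda^2-\bar\chi_\lambda\le\lambda_T(1+\lambda_TV_R)\,I .
\]
So $I\ge c\bar\chi_\lambda^2$ whenever $\bar\chi_\lambda\ge2$, with
$c=1/(4\lambda_T(1+\lambda_TV_R))$.

\emph{Step 3: integration.} By Theorem~\ref{thm:chilow} there is
$\lambda_0\in(0,\lambda_T)$ with $\bar\chi_{\lambda_0}\ge2$. On
$[\lambda_0,\lambda_T)$ the function $-1/\bar\chi_\lambda$ is negative and
non-decreasing. It is therefore differentiable almost everywhere, with derivative
at least $c$ by Steps~1 and~2. The increment of a non-decreasing function is at
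least the integral of its derivative, so
$1/\bar\chi_\lambda\ge c(\lambda_T-\lambda)$ on this interval. For
$\lambda<\lambda_0$ we use $\bar\chi_\lambda\le\bar\chi_{\lambda_0}$. Together with
\eqref{eq:supavg}, this yields $C_0<\infty$ such that
\begin{equation}\label{eq:chiup}
\chi^*_\lambda\le\frac{C_0}{\lambda_T-\lambda}\qquad\text{for all }
\lambda<\lambda_T.\qedhere
\end{equation}
\end{proof}

\section{Magnetization}\label{sec:mag}

\subsection{Magnetization Preliminaries}

For $h>0$ define, with the convention $e^{-\infty}=0$,
\[
M(\lambda,h,a)=1-\E_\lambda e^{-h|\C(o_a)|},\qquad
M^*(\lambda,h)=\sup_{a\in\Ecal}M(\lambda,h,a).
\]
If each vertex is declared a ghost independently with probability $1-e^{-h}$, then
$M$ is the probability that $\C(o_a)$ contains a ghost. It is non-decreasing in
$\lambda$, and it decreases to $\theta_\lambda(a)$ as $h\downarrow0$. The next
lemma compares different marks.

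\begin{lemma}\label{lem:marks}
Let $\lambda,h>0$ and abbreviate $M(a)=M(\lambda,h,a)$. For every $a$,
\[
\frac{\lambda}{1+2\lambda K}\int D(a,b)M(b)\,\Pcal(\dd b)
\le M(a)\le h+\lambda K\|M\|_1 .
\]
\end{lemma}

\begin{proof}
Let $N$ count the neighbours of $o_a$ whose component in $\xi$ contains a ghost.
Then $\p(N\ge1)\le M(a)\le h+\E N$, and Mecke's formula gives
$\E N=\lambda\int D(a,b)M(b)\,\Pcal(\dd b)$. This proves the upper bound.

If $y$ is connected to a ghost in $\xi^{y,z}$, then either $y$ is connected to a
ghost in $\xi^y$ or $z$ is connected to a ghost in $\xi^z$. Hence
\[
\E[N(N-1)]\le\lambda^2\iint\varphi(o_a,y)\varphi(o_a,z)\bigl(M(y)+M(z)\bigr)\,
\nu(\dd y)\,\nu(\dd z)\le2\lambda K\,\E N .
\]
By Cauchy--Schwarz, $\p(N\ge1)\ge\E N/(1+2\lambda K)$.
\end{proof}

\subsection{Magnetization Lower Bound}

\begin{proposition}\label{prop:recip}
Let $\mu,h>0$ and $q=1-M^*(\mu,h)$. Then $q\in(0,1)$, and for every $a$,
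\[
\E_{q\mu}\,e^{h|\C(o_a)|}\le1/q .
\]
\end{proposition}

\begin{proof}
The root is isolated with probability at least $e^{-\mu K}$, so
$e^{-h-\mu K}\le q\le e^{-h}$. For finite $A$ and $\sigma\le\mu\nu$, put
\[
H(A,\sigma)=\E_\sigma e^{-h|\C(A)|}.
\]
This is decreasing in $A$ and in $\sigma$, and $H(\{v\},\sigma)\ge q$ for all $v$.
By Lemma~\ref{lem:reveal}(a), adding a point $v$ to $A$ adds to a finite $\C(A)$
the cluster of $v$ in an MRCM with intensity $\sigma^{\C(A)}$. Therefore
\[
H(A\cup\{v\},\sigma)\ge qH(A,\sigma).
\]
So $H(B,\sigma)$ and $q^{|B|}/H(B,\sigma)$ are both decreasing in $B$, with values
in $(0,1]$. Let $\Pi_\kappa$ denote expectation over a Poisson process $B$ with
finite intensity $\kappa$. The density of $\Pi_{q\kappa}$ with respect to
$\Pi_\kappa$ is $q^{|B|}/\Pi_\kappa[q^{|B|}]$, so FKG gives
\begin{equation}\label{eq:onestep}
\Pi_{q\kappa}\Bigl[\frac1{H(B,\sigma)}\Bigr]
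=\frac{\Pi_\kappa\bigl[q^{|B|}/H(B,\sigma)\bigr]}{\Pi_\kappa\bigl[q^{|B|}\bigr]}
\le\frac1{\Pi_\kappa[H(B,\sigma)]}.
\end{equation}

Now let $A_k$ be the generations of $\C(o_a)$ under $\p_{q\mu}$. Define $\sigma_k$
and $\kappa_k$ from them by \eqref{eq:gen}, but starting from $\sigma_0=\mu\nu$.
The conditional intensity of $A_{k+1}$ is then $q\kappa_k$. On the other hand,
revealing one generation in the model with intensity $\sigma_k$ shows that
\[
H(A_k,\sigma_k)=e^{-h|A_k|}\,\Pi_{\kappa_k}[H(B,\sigma_{k+1})].
\]
With \eqref{eq:onestep}, this gives
\[
\E_{q\mu}\Bigl[\frac1{H(A_{k+1},\sigma_{k+1})}\Bigm|\Fcal_k\Bigr]
\le\frac{e^{-h|A_k|}}{H(A_k,\sigma_k)}.
\]
Hence $Z_k=e^{h(|A_0|+\dots+|A_{k-1}|)}/H(A_k,\sigma_k)$ is a supermartingale, with
$Z_0\le1/q$. Since $H\le1$, the result follows by monotone convergence.
\end{proof}

\begin{corollary}\label{cor:maglow}
\begin{enumerate}[label=(\alph*)]
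\item For all $\mu,h>0$, we have $M^*(\mu,h)\ge1-\lambda_T/\mu$.
\item Under \ref{D2}, there is $c_1>0$ such that
$M(\lambda_T,h,a)\ge c_1\sqrt h$ for almost every $a$ and all $h\in(0,1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $m=M^*(\mu,h)=1-q$. Proposition~\ref{prop:recip} and $e^y\ge1+y$ give
$\chi^*_{q\mu}\le m/(qh)<\infty$. So $q\mu\le\lambda_T$, which is (a).

For (b), take $\mu=\lambda_T$. Then \eqref{eq:chistar} gives
$\chi^*_{q\mu}\ge1/m$, and so $m^2\ge h(1-m)$. For $h\le1$ this implies
$m\ge\sqrt h/2$.

It remains to pass from the supremum to almost every mark. By \ref{D2}, there are
$k\ge1$, $\varepsilon>0$ and a set $F$ with $\Pcal(F)>0$ such that
$D^{(k)}\ge\varepsilon$ almost everywhere on $F\times\Ecal$. By symmetry,
$D^{(2k)}\ge\varepsilon^2\Pcal(F)$ almost everywhere on $\Ecal^2$. Iterating the
lower bound of Lemma~\ref{lem:marks} $2k$ times, we get $M(a)\ge c\|M\|_1$ outside
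a null set, where neither $c>0$ nor the null set depends on $h$. Also
$M(a)\ge1-e^{-h}\ge h/2$. The upper bound of the lemma now gives
\[
\tfrac12\sqrt h\le m\le h+\lambda_TK\|M\|_1\le(2+\lambda_TK/c)\,M(a).\qedhere
\]
\end{proof}

\subsection{Magnetization Upper Bound}

\begin{proposition}\label{prop:magup}
Under \ref{T}, there is $C_1<\infty$ such that for all $\varepsilon\in(0,\frac12]$,
\[
M^*\bigl((1+\varepsilon)\lambda_T,\,4\varepsilon^2\bigr)\le C_1\varepsilon .
\]
\end{proposition}

\begin{proof}
Put $\lambda=(1-\varepsilon)\lambda_T$, $\mu=(1+\varepsilon)\lambda_T$,
$h=4\varepsilon^2$ and $r=\mu/\lambda-1\le4\varepsilon$. The cluster $\C=\C(o_a)$
is $\p_\lambda$-almost surely finite. By Lemma~\ref{lem:reveal}(b),
$M(\mu,h,a)=\E_\lambda[1-e^Y]$, where
\[
Y=-h|\C|+(|\C|-1)\log(1+r)-r\lambda\int\varphi_\C\,\dd\nu .
\]
By \eqref{eq:tau}, $\lambda\,\E_\lambda\int\varphi_\C\,\dd\nu=\chi_\lambda(a)-1$.
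Since $1-e^Y\le-Y$, we obtain
\[
M(\mu,h,a)\le h\chi_\lambda(a)+\bigl(r-\log(1+r)\bigr)\bigl(\chi_\lambda(a)-1\bigr)
\le\bigl(h+\tfrac12r^2\bigr)\chi^*_\lambda\le12\varepsilon^2\chi^*_\lambda .
\]
By \eqref{eq:chiup}, we may take $C_1=12C_0/\lambda_T$.
\end{proof}

\section{Percolation Proofs}\label{sec:theta}

\begin{proof}[Proof of Theorem~\ref{thm:thetalow}]
Corollary~\ref{cor:maglow}(a) and Lemma~\ref{lem:marks} give
\[
1-\lambda_T/\lambda\le h+\lambda K\|M(\lambda,h,\cdot)\|_1 .
\]
As $h\downarrow0$, the right side tends to $\lambda K\|\theta_\lambda\|_1$ by
dominated convergence, and $\|\theta_\lambda\|_1\le\|\theta_\lambda\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
We know that $\lambda_c=\lambda_T$, so the lower bound follows from
Theorem~\ref{thm:thetalow}. Since $\theta\le M$, Proposition~\ref{prop:magup} gives
$\theta_{(1+\varepsilon)\lambda_c}(a)\le C_1\varepsilon$ for all $a$ and all
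$\varepsilon\in(0,\frac12]$. This is the upper bound for $\lambda>\lambda_c$.
Letting $\varepsilon\downarrow0$ shows, by monotonicity, that $\theta_\lambda=0$
for $\lambda\le\lambda_c$.
\end{proof}

\section{Cluster Tail Proof}\label{sec:tail}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Write $P_n=\p_{\lambda_c}(|\C(o_a)|\ge n)$, and recall that $\lambda_c=\lambda_T$.
Proposition~\ref{prop:magup} with $\varepsilon=1/(2\sqrt n)$ and monotonicity in
$\lambda$ give
\[
(1-e^{-1})P_n\le M(\lambda_c,1/n,a)\le\frac{C_1}{2\sqrt n},
\]
so $P_n\le C_1n^{-1/2}$.

For the lower bound, note that
$1-e^{-hj}\le h\min\{j,n\}+\mathbf 1_{\{j\ge n\}}$ for $1\le j\le\infty$. By
Corollary~\ref{cor:maglow}(b) and the upper bound just proved, for almost every $a$
and all $h\in(0,1]$,
\[
c_1\sqrt h\le M(\lambda_c,h,a)\le h\sum_{j=1}^nP_j+P_n\le2C_1h\sqrt n+P_n .
\]
Choose $h=s^2/n$ with $s=\min\{1,c_1/(4C_1)\}$. Then
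$P_n\ge\frac12c_1s\,n^{-1/2}$.
\end{proof}

\end{document}
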